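\documentclass{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Inc}{Inc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\FF}{\mathscr{F}_{\bullet}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\class}[1]{\mathcal{#1}}

\begin{document}

\title{AC-acyclic complexes over non-coherent schemes}
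\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estrada and Gillespie proved that AC-acyclicity, the condition defining the projective stable category of a scheme, is Zariski-local on locally coherent schemes, and they left the general case open. We show that it is not Zariski-local in general, even for $2$-coherent rings or for integral domains. We also extend their theorem to every quasi-compact semi-separated scheme in which no point specializes to two closed points of the non-coherent locus, and we prove that this condition on the locus is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring. A complex $F$ of flat $R$-modules is \emph{AC-acyclic} if $A\otimes_RF$ is exact for every absolutely clean module $A$. Bravo, Gillespie and Hovey~\cite{BGH} used the exact AC-acyclic complexes of projectives to attach a projective stable category to an arbitrary ring. Estrada and Gillespie~\cite{EG} carried this over to schemes. They call a complex of flat quasi-coherent sheaves AC-acyclic if its sections over every open affine are so. On a quasi-compact semi-separated scheme they construct the \emph{exact AC-acyclic flat model structure}, whose cofibrant objects are the exact complexes of this kind. Their main results~\cite[Theorems~1.1 and~1.2]{EG} assume in addition that the scheme is locally coherent. This makes AC-acyclicity \emph{Zariski-local}, so that it can be tested on a single affine cover. They leave open whether it is Zariski-local on all schemes.

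The closest earlier work concerns $\mathbf F$-total acyclicity, where one tensors only with injective modules. Murfet and Salarian~\cite{MS} studied it on noetherian schemes; see also~\cite{CET}. Christensen, Estrada and Iacob~\cite{CEI} proved that it is Zariski-local on every scheme. The proof in~\cite{EG} reduces to their result, since over a coherent ring the two kinds of test modules give the same condition. That reduction is not available for other rings, and we know of no later progress on the question.

We determine exactly where coherence may be allowed to fail. Let $\Inc(X)$ be the closed set of points of a scheme $X$ that have no open affine neighborhood with a coherent ring of sections. Call a closed set $Z\subseteq X$ \emph{fork-free} if no point of $X$ specializes to two different closed points of $Z$. Absolutely clean sheaves are introduced in Definition~\ref{def-clean}. On an affine scheme they are the absolutely clean modules, and on a coherent scheme they are the locally absolutely pure sheaves used in~\cite{EG}.

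\begin{theorem}\label{them-local}
Let $X$ be a quasi-compact semi-separated scheme such that $\Inc(X)$ is fork-free. For a complex $\FF$ of flat quasi-coherent sheaves, the following are equivalent:
\begin{enumerate}
\item $\mathscr A\otimes\FF$ is exact for every absolutely clean sheaf $\mathscr A$.
\item $\FF(U)$ is AC-acyclic for every open affine $U\subseteq X$.
\item $\FF(U)$ is AC-acyclic for all $U$ in some open affine cover of $X$.
\end{enumerate}
Hence each of these conditions, together with exactness, describes the cofibrant objects of the exact AC-acyclic flat model structure.
\end{theorem}

The coherent case is $\Inc(X)=\emptyset$. The hypothesis also holds whenever $\Inc(X)$ has just one closed point. It holds for $\Spec R$ whenever each prime of $R$ lies in a unique maximal ideal, as in a ring of continuous real functions. Corollary~\ref{cor-any-scheme} is a version for schemes that need not be quasi-compact or semi-separated.

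On the other hand, every fork gives a counterexample. This answers the question of~\cite{EG} in the negative. Recall that a ring is \emph{$2$-coherent} if its modules of type $FP_2$ are of type $FP_\infty$; coherence is the same condition with $FP_1$.

\begin{theorem}\label{them-counter}
Let $D$ be a commutative ring with a prime $\pp$ contained in two different maximal ideals $\mm_0,\mm_1$. There are a commutative $D$-algebra $R$, a $D$-algebra map $R\to D$ with nilpotent kernel, and an exact complex $F$ of countably generated free $R$-modules such that:
\begin{enumerate}
\item $R$ is finite free over $D$ away from $\mm_0$ and $\mm_1$.
\item $F$ is AC-acyclic over each open affine that omits $\mm_0$ or $\mm_1$.
\item $F$ is not AC-acyclic over $R$.
\item If $D$ is coherent, every open affine of $\Spec R$ has a $2$-coherent ring.
\end{enumerate}
\end{theorem}

For example, $D=\Z$ gives a ring which is noetherian away from the two primes $2$ and $3$. The failure is not caused by nilpotent elements.

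\begin{theorem}\label{them-domain}
There are an integral domain $R\supseteq\C[t]$, locally coherent away from two closed points, and an exact complex of free $R$-modules which is AC-acyclic over $R[1/t]$ and over $R[1/(t-1)]$, but not over $R$.
\end{theorem}

Globalizing Theorem~\ref{them-counter} shows that the hypothesis of Theorem~\ref{them-local} is the best possible condition on the position of the non-coherent locus.

\begin{corollary}\label{cor-optimal}
Let $X$ be quasi-compact and semi-separated, and let $Z\supseteq\Inc(X)$ be closed. Then $Z$ is fork-free if and only if conditions \textup{(1)--(3)} of Theorem~\ref{them-local} are equivalent on every nilpotent thickening $X'$ of $X$ with $\Inc(X')\subseteq Z$. This remains true if only exact complexes are considered.
\end{corollary}

Here is the idea behind the counterexamples. Suppose that a module of type $FP_\infty$ is not free at $\pp$, and consider the ratios of its consecutive Betti numbers there. We arrange that these ratios are eventually larger than $2+\sqrt3$ if the module is of type $FP_\infty$ near $\mm_0$, and eventually smaller than $2+\sqrt3$ if it is of type $FP_\infty$ near $\mm_1$. So globally there are no such modules, and the residue field of $\pp$ is absolutely clean. The complex $F$ comes from a direct system whose terms are alternately good near $\mm_0$ and good near $\mm_1$.

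Section~\ref{sec-prelim} collects the known results that we use. Section~\ref{sec-classes} proves the statement about Betti numbers, and Section~\ref{sec-affine} proves Theorems~\ref{them-counter} and~\ref{them-domain}. Section~\ref{sec-sheaves} turns to sheaves and proves Theorem~\ref{them-local} and Corollary~\ref{cor-optimal}. The proof of Theorem~\ref{them-local} needs only Section~\ref{sec-prelim}.

\section{Preliminaries}\label{sec-prelim}

Rings are commutative, except for the algebra $\Pi$ of Section~\ref{sec-classes}, and sheaves are quasi-coherent. Complexes carry lower or upper indices, with $G^n=G_{-n}$. A \emph{finite free} module is a free module of finite rank. We give $\Hom(P,A)$, for a complex $P$ and a module $A$, the differential $\Hom(d,A)$ without signs.

\subsection{Absolutely clean modules}
A module is of type $FP_\infty$ if it has a resolution by finite free modules. A module $A$ is \emph{absolutely clean} if $\Ext^1_R(M,A)=0$ for all such $M$. In that case $\Hom_R(T,A)$ is exact for every exact complex $T$ of finite free modules, since the cokernels of the differentials of $T$ are of type $FP_\infty$.

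\begin{lemma}\label{lemma-bounded}
Let $F$ be an AC-acyclic complex of flat $R$-modules and $G$ a bounded complex. Suppose there is an integer $c$ with $\Ext^n_R(M,G)=0$ for all $n>c$ and all $M$ of type $FP_\infty$. Then $G\otimes_RF$ is exact.
\end{lemma}

\begin{proof}
Enlarge $c$ so that $G^n=0$ for $n>c$. Take an injective resolution $G\to J$ with $J^n=0$ for $n\ll0$, and put $A=\ker(J^c\to J^{c+1})$. Then $\Ext^1_R(M,A)=\Ext^{c+1}_R(M,G)$, so $A$ is absolutely clean. Thus $J'=(\cdots\to J^{c-1}\to A\to0)$ is a bounded complex of absolutely clean modules, and $J'\otimes_RF$ is exact. The cone of $G\to J'$ is bounded and exact, so its tensor product with any complex of flat modules is exact.
\end{proof}

\subsection{Pseudo-coherent and perfect complexes}\label{subsec-perfect}
Let $X$ be quasi-compact and semi-separated. For a complex $\mathscr T$ with quasi-coherent homology and an open affine $U$, we write $\mathscr T(U)$ for $R\Gamma(U,\mathscr T)$. Pseudo-coherence is a local property. If $\mathscr T$ is pseudo-coherent, then $\mathscr T(U)$ is represented by a complex $P$ of finite free modules with $P_n=0$ for $n\ll0$. If $\mathscr T$ is perfect, then $\mathscr T(U)$ is represented by a bounded complex of finitely generated projectives. See~\cite[Tag~08E4]{Stacks}. A finitely presented sheaf on $U$ extends to a finitely presented sheaf on $X$~\cite[Tag~01PD]{Stacks}, and such a sheaf is pseudo-coherent outside $\Inc(X)$.

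We need two results of Thomason~\cite[Lemmas~3.4 and~3.14]{Th}. First, each closed set with quasi-compact complement is the support of a perfect complex. Second, if the support of one perfect complex lies in the support of another, then the first belongs to the thick tensor ideal generated by the second.

\subsection{Bricks and Tor-orthogonal classes}\label{subsec-bricks}
A \emph{brick} in an abelian category is an object whose endomorphisms form a division ring. Take a family of bricks with no nonzero maps between different members. Ringel~\cite[1.2]{Ri} showed that the objects having a finite filtration by these bricks form a full subcategory closed under kernels, cokernels and extensions, whose simple objects are the given bricks.

Next, let $\class S$ be a class of finitely generated modules over a noetherian ring which contains the ring and is closed under extensions and direct summands. By Angeleri H\"ugel and Trlifaj~\cite[Theorem~2.3]{AT}, a module $M$ is a direct limit of modules in $\class S$ if and only if $\Tor_1(M,N)=0$ for all $N$ with $\Tor_1(\class S,N)=0$. A finitely generated such $M$ is a summand of a module in $\class S$, and so lies in $\class S$.

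\section{Two classes of modules over a finite algebra}\label{sec-classes}

Let $C$ be the commutative graded ring with $\Z$-basis $1,y_1,y_2,y_3,y_4,\omega$, where $y_1y_2=y_3y_4=\omega$ and the other products $y_iy_l$ are zero. The coefficient of $\omega$ in a product is a unimodular form, so $\Hom_\Z(C,\Z)\cong C$. Put
$$B=\Z[y_5,\dots,y_{21}]/(y_5,\dots,y_{21})^2,\qquad \Lambda=C\otimes_\Z B,\qquad \rho=2+\sqrt3.$$
For a ring $D$ let $\Lambda_D=D\otimes_\Z\Lambda$. We regard $D$ as a $\Lambda_D$-module on which every $y_i$ acts as zero.

For each field $k$ and each $j\in\{0,1\}$ we will construct a class $\class S_j(k)$ of $\Lambda_k$-modules, and a $\Lambda_k$-module $N_j(k)$ that detects it. The goal of this section is the following.

\begin{theorem}\label{them-betti}
Let $D$ be a domain with fraction field $K$, and let $\mm\ne0$ be a maximal ideal with residue field $k$. Let $P=(\cdots\to P_1\to P_0\to0)$ be a complex of finite free $\Lambda_D$-modules such that $N_j(k)\otimes_{\Lambda_D}P$ is exact in positive degrees. Put $\beta_n=\dim_KH^n\Hom_{\Lambda_D}(P,K)$. Then either $\beta_n=0$ for all $n\geq1$, or
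$$(-1)^j(\beta_n-\rho\beta_{n-1})>0\quad\text{for all } n\gg0.$$
\end{theorem}

\subsection{Operators on Ext}
Let $\class G_k$ be the following category. An object is a $\Z$-graded $k$-vector space $W$, finite-dimensional in each degree, with linear operators $\xi_1,\dots,\xi_{21}$ of degree one. A morphism is a linear map of degree zero, defined in all large degrees and commuting with the operators. Two morphisms are identified if they agree in large degrees. This category is abelian, and exactness means exactness in large degrees. The shift $W(s)$ has $W(s)^n=W^{n+s}$ and the same operators. A map of degree one that anticommutes with all the $\xi_i$ becomes a morphism $W\to W'(1)$ once it is multiplied by $(-1)^n$ in degree $n$.

Let $k[\epsilon]_i$ be the $\Lambda_k$-algebra $k[\epsilon]/(\epsilon^2)$ in which $y_i\mapsto\epsilon$ and $y_l\mapsto0$ for $l\neq i$. For a finitely generated $\Lambda_k$-module $M$ we obtain an object
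$$E(M)=\Ext^*_{\Lambda_k}(M,k)\in\class G_k,$$
where $\xi_i$ is the connecting map of $0\to k\to k[\epsilon]_i\to k\to0$. Connecting maps in the two variables anticommute. So a short exact sequence $0\to M'\to M\to M''\to0$ gives a long exact sequence in $\class G_k$:
\begin{equation}\label{eq-les}
\cdots\to E(M'')\to E(M)\to E(M')\to E(M'')(1)\to\cdots.
\end{equation}

To produce objects of $\class G_k$ we use the quadratic dual of $C$,
$$\Pi=\Z\langle x_1,x_2,x_3,x_4\rangle/(x_1x_2+x_2x_1+x_3x_4+x_4x_3),\qquad\deg x_i=1.$$
By the diamond lemma~\cite{Be}, the words not containing $x_2x_1$ form a $\Z$-basis. We call them \emph{normal}. Multiplication by $x_3$ or $x_4$, on either side, maps normal words injectively to normal words. In particular, the left module $\overline\Pi=\Pi/\Pi x_3$ has as a basis the normal words not ending in $x_3$.

\begin{lemma}\label{lemma-Pi}
The following hold.
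\begin{enumerate}
\item For $n\ge1$ there is a split exact sequence of abelian groups
$$0\to\Pi^{n-2}\to(\Pi^{n-1})^4\to\Pi^n\to0$$
with maps $w\mapsto(x_iw)_i$ and $(w_i)_i\mapsto x_2w_1+x_1w_2+x_4w_3+x_3w_4$.
\item The ranks $\pi_n$ of the $\Pi^n$ satisfy $\pi_n-\rho\pi_{n-1}=\rho^{-n}$ for $n\ge0$.
\item If $i\in\{3,4\}$ and $w\in k\otimes\Pi^n$ satisfies $x_iw=\pm wx_i$, then $w\in kx_i^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first map is injective because multiplication by $x_3$ is, and the second is clearly surjective. Let $I$ be the ideal of the free algebra generated by the relation $r$. Each element of $I$ has the form $rw+\sum x_iu_i$ with $u_i\in I$. Comparing first letters gives exactness in the middle. The sequence splits since its terms are free.

(2) By (1) we have $\pi_n=4\pi_{n-1}-\pi_{n-2}$. Use $\rho+\rho^{-1}=4$ and induction.

(3) The set $S$ of normal words occurring in $w$ satisfies $x_iS=Sx_i$. If all words in $S$ begin with $x_i^l$, where $l<n$, then all words in $Sx_i=x_iS$ begin with $x_i^{l+1}$. Hence so do the words in $S$. Now induct, starting from $l=0$.
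\end{proof}

\subsection{The two classes}
A \emph{representation}, over a field or over $\Z$, is a finite free module $V=V_1\oplus V_2$ together with linear maps
$$p_0,\dots,p_9\colon V_1\to V_2,\qquad q\colon V_2\to V_1.$$
We extend these by zero to endomorphisms of $V$, and let $e$ be the projection onto $V_2$. Morphisms are the linear maps commuting with $e,q,p_0,\dots,p_9$. Define a graded module $\Phi(V)$ by
$$\Phi(V)^n=(V\otimes_\Z\Pi^n)\oplus(V_2\otimes_\Z\overline\Pi{}^{\,n-1}).$$
For $i\le4$ let $\xi_i$ be left multiplication by $x_i$ on both summands. The other operators vanish on the second summand. They send $v\otimes w\in V\otimes\Pi^n$ to $(-1)^n$ times the following elements:
$$\begin{array}{lll}
\xi_5,\dots,\xi_8: & v\otimes wx_i & (i=1,\dots,4),\\
\xi_9,\dots,\xi_{20}: & g(v)\otimes wx_3 & (g=e,q,p_0,\dots,p_9),\\
\xi_{21}: & e(v)\otimes\overline w & \text{in the second summand.}
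\end{array}$$
Each of these anticommutes with $\xi_1,\dots,\xi_4$. Over a field $k$ we get an exact functor $\Phi$ with values in $\class G_k$. Note that $\xi_4$ is injective on $\Phi(V)$.

\begin{lemma}\label{lemma-full}
Over a field, $\Phi$ is fully faithful, and $\Hom(\Phi(V),\Phi(V')(s))=0$ for all $s\ne0$.
\end{lemma}

\begin{proof}
Faithfulness is clear. Let $\varphi\colon\Phi(V)\to\Phi(V')(s)$ be a morphism, and fix a large integer $m$. In positive degrees the first summand is the sum of the images of $\xi_5,\dots,\xi_8$. So $\varphi$ maps $V\otimes\Pi^{\ge m}$ into $V'\otimes\Pi$. There it is left $\Pi$-linear, and it satisfies $\varphi(ux_i)=(-1)^s\varphi(u)x_i$. By Lemma~\ref{lemma-Pi}(3) there are linear maps $f,f'\colon V\to V'$ with
$$\varphi(v\otimes x_3^m)=f(v)\otimes x_3^{m+s},\qquad\varphi(v\otimes x_4^m)=f'(v)\otimes x_4^{m+s}.$$
For $w\in\Pi^{\ge m}$ it follows that
\begin{equation}\label{eq-phi}
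(-1)^{sm}\varphi(v\otimes w)\,x_3^m=\varphi(v\otimes wx_3^m)=f(v)\otimes wx_3^{m+s}.
\end{equation}
Suppose $s\ne0$ and take $w=x_4^m$. The normal words $x_4^{m+s}x_3^m$ and $x_4^mx_3^{m+s}$ differ, so $f=0$. Then \eqref{eq-phi} shows that $\varphi$ vanishes on $V\otimes\Pi^{\ge m}$. If $s=0$, it shows that $\varphi=f\otimes1$ there, and $f$ is a morphism of representations because $\varphi$ commutes with $\xi_9,\dots,\xi_{20}$. Finally, $\xi_{21}$ maps the first summand onto the second. Hence $\varphi=0$ in the first case and $\varphi=\Phi(f)$ in the second.
\end{proof}

Let $\class V_0(k)$ consist of the representations for which $(p_0,\dots,p_9)\colon V_1\to V_2^{10}$ is bijective. Let $\class V_1(k)$ consist of those for which $q$ is bijective. Write $\class W_j(k)\subseteq\class G_k$ for the closure under extensions of the objects $\Phi(V)(s)$ with $V\in\class V_j(k)$ and $s\in\Z$. Extension of scalars along $k\subseteq k'$ takes $\class W_j(k)$ into $\class W_j(k')$.

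\begin{lemma}\label{lemma-W}
The class $\class W_j(k)$ is closed under kernels, cokernels, extensions and shifts, and its objects have finite length in $\class W_j(k)$. If $0\ne W\in\class W_j(k)$, then for $n\gg0$ the operator $\xi_4$ is injective on $W^n$ and
$$(-1)^j(\dim W^n-\rho\dim W^{n-1})>0.$$
\end{lemma}

\begin{proof}
The class $\class V_j(k)$ is closed under kernels and cokernels, so it is an abelian category whose objects have finite length. By Lemma~\ref{lemma-full}, the shifts of the images of its simple objects are bricks with no nonzero maps between them. The first claim follows from Ringel's theorem in Section~\ref{subsec-bricks}.

The other claims are stable under shifts and extensions, so let $W=\Phi(V)$. Only the inequality is left to check. Put $v_i=\dim V_i$. Then
$$\dim W^n=(v_1+v_2)\pi_n+v_2(\pi_{n-1}-\pi_{n-2}).$$
For $n\geq2$, Lemma~\ref{lemma-Pi}(2) gives
$$\dim W^n-\rho\dim W^{n-1}=\rho^{-n}\bigl(v_1-(\rho^2-\rho-1)v_2\bigr).$$
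The number $\rho^2-\rho-1=4+3\sqrt3$ lies strictly between $1$ and $10$. We have $v_1=10v_2$ if $j=0$, and $v_1=v_2$ if $j=1$.
\end{proof}

\begin{definition}
Let $\class S_j(k)$ be the class of finitely generated $\Lambda_k$-modules $M$ with $E(M)\in\class W_j(k)$.
\end{definition}

This class contains $\Lambda_k$ and is closed under direct summands. By \eqref{eq-les} and Lemma~\ref{lemma-W}, it has the two-out-of-three property for short exact sequences.

\begin{lemma}\label{lemma-N}
There is a $\Lambda_k$-module $N_j(k)$, having $\Lambda_k$ as a direct summand, such that for all finitely generated $M$,
$$M\in\class S_j(k)\iff\Tor_1^{\Lambda_k}(M,N_j(k))=0\iff\Tor_{\ge1}^{\Lambda_k}(M,N_j(k))=0.$$
\end{lemma}

\begin{proof}
By Section~\ref{subsec-bricks}, for each finitely generated $M\notin\class S_j(k)$ there is a module $N_M$ with $\Tor_1(\class S_j(k),N_M)=0$ and $\Tor_1(M,N_M)\ne0$. Take the direct sum of $\Lambda_k$ and the $N_M$, one for each isomorphism class. The higher Tor groups vanish on $\class S_j(k)$ because this class is closed under syzygies.
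\end{proof}

We fix such modules $N_j(k)$ from now on.

\begin{proof}[Proof of Theorem~\ref{them-betti}]
Put $M=H_0(P)$. Since $\Lambda_k$ is a summand of $N_j(k)$, the complex $k\otimes_DP$ is a free resolution of $k\otimes_DM$. This module lies in $\class S_j(k)$ by Lemma~\ref{lemma-N}. The rank of a matrix over $D$ is at least the rank of its reduction modulo $\mm$. So $K\otimes_DP$ is also a resolution, and the $\beta_n$ are the Betti numbers of $K\otimes_DM$ over $\Lambda_K$.

We first pass to a discrete valuation ring. Let $D'\subseteq D$ be the subring generated by a nonzero element of $\mm$ and by the coefficients of the entries of $d_1$ and $d_2$. It is noetherian. So there is a discrete valuation ring $O$ of its fraction field that dominates $D'_{\mm\cap D'}$~\cite[Tag~00PH]{Stacks}. Let $\kappa$ be the residue field of $O$, and let $k'$ be a common extension of $k$ and $\kappa$ over $D'$. The matrices $d_2,d_1$ define a three-term complex over $\Lambda_O$. It is exact in the middle after tensoring with $\kappa$, as this can be checked over $k'$. Hence the $\Lambda_O$-module $M'=\coker d_1$ satisfies $\Tor_1^O(\kappa,M')=0$, and so it is free over $O$.

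Take a resolution $P'$ of $M'$ by finite free $\Lambda_O$-modules, and put $Q=\Hom_{\Lambda_O}(P',O)$. This is a complex of finite free $O$-modules. The rank of $H^n(Q)$ is $\beta_n$, and $H^*(\kappa\otimes_OQ)=E(\kappa\otimes_OM')$. The differential of $\Hom_{\Lambda_O}(P',O[\epsilon]_i)$ has the form $d_Q+\epsilon\xi_i$. This defines operators $\xi_i$ on $Q$ which anticommute with $d_Q$ and induce the given operators on $E(\kappa\otimes_OM')$.

Consider the Bockstein spectral sequence $(E_r,\delta_r)$ of $Q$ with respect to a uniformizer, with scalars extended from $\kappa$ to $k'$. The $\xi_i$ act on each page and anticommute with $\delta_r$, which has degree one. For each fixed $n$ we have $\dim E_r^n=\beta_n$ when $r$ is large. Moreover,
$$E_1\cong k'\otimes_kE(k\otimes_DM)\in\class W_j(k').$$
By Lemma~\ref{lemma-W}, every $E_r$ lies in $\class W_j(k')$, and $E_{r+1}$ has smaller length than $E_r$ unless $\delta_r=0$ in $\class G_{k'}$. So there is an $r_0$ such that each $\delta_r$ with $r\ge r_0$ vanishes in large degrees.

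We need a bound on these degrees that is independent of $r$. Choose $m$ so that $\xi_4$ is injective on $E_{r_0}^n$ for $n\ge m$. Assume inductively that $E_r$ and $E_{r_0}$ agree, with their operators, in degrees $\ge m$. If $u\in E_r$ has degree at least $m-1$, then
$$\xi_4^l\delta_r(u)=\pm\delta_r(\xi_4^lu)=0\quad\text{for } l\gg0,$$
and therefore $\delta_r(u)=0$. Thus $E_{r+1}$ also agrees with $E_{r_0}$ in degrees $\ge m$. We conclude that $\beta_n=\dim E_{r_0}^n$ for all $n\ge m$.

If $E_{r_0}\ne0$ in $\class G_{k'}$, then Lemma~\ref{lemma-W} gives the stated inequality. Otherwise $K\otimes_DM$ has finite projective dimension over the artinian local ring $\Lambda_K$. It is then free, and $\beta_n=0$ for $n\ge1$.
\end{proof}

\section{Acyclicity for complexes of free modules}\label{sec-affine}

In this section we build one direct system of complexes over $\Lambda$ and derive both affine counterexamples from it.

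\subsection{An alternating direct system}
The construction starts from the linear complexes familiar from Koszul duality~\cite{Pr}.

\begin{proposition}\label{prop-system}
There are complexes $T(n)$ of finite free $\Lambda$-modules, for $n\ge0$, whose duals $F(n)=\Hom_\Lambda(T(n),\Lambda)$ form a direct system $F(0)\to F(1)\to\cdots$. Writing $F(\infty)$ for its direct limit, the following hold for every field $k$.
\begin{enumerate}
\item $T(n)$ and $F(n)$ are contractible as complexes of abelian groups.
\item If $n\equiv j\pmod2$, then the cokernels of all differentials of $k\otimes_\Z T(n)$ lie in $\class S_j(k)$. In particular, $N_j(k)\otimes_\Lambda T(n)$ is exact.
\item $H^i(k\otimes_\Lambda F(\infty))\ne0$ for all $i\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V$ be a representation over $\Z$. Give $L(V)=\Lambda\otimes_\Z\Phi(V)$ the grading of $\Phi(V)$ and the differential $\sum y_i\otimes\xi_i$. Its square is zero, by the relation of $\Pi$ and because $\xi_i$ anticommutes with $\xi_l$ for $i\le4<l$. Put $P=\Hom_\Lambda(L(V),\Lambda)$.

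We claim that $A\otimes_BP$ is exact in degrees $\ge2$ for every $B$-module $A$. Each such module is an extension of two modules killed by $y_5,\dots,y_{21}$, so assume that $A$ is killed by these. Since $\Hom_\Z(C,\Z)\cong C$, we then have
$$A\otimes_BP\cong\Hom_\Z(C\otimes\Phi(V),A),$$
where $C\otimes\Phi(V)$ has differential $\sum_{i\le4}y_i\otimes\xi_i$. The complex $C\otimes\Pi$ is the direct sum of $\Z\omega$, in degree $0$, and the split sequences of Lemma~\ref{lemma-Pi}(1). So $\Hom_\Z(C\otimes\Pi,A)$ has homology only in degree $0$. The same is true for $\overline\Pi$, by the $\Z$-split exact sequence $0\to\Pi(-1)\to\Pi\to\overline\Pi\to0$. As a left $\Pi$-module, $\Phi(V)$ is a sum of copies of $\Pi$ and $\overline\Pi(-1)$. This proves the claim.

It follows that $P_{\ge1}$ resolves $M=\coker(P_2\to P_1)$, and that $M$ is flat, hence projective, over $B$. On $\Lambda$-modules we have $\Hom_\Lambda(-,\Lambda)\cong\Hom_B(-,B)$. Resolve the dual of $M$ by finite free $\Lambda$-modules, dualize this $B$-split resolution, and splice the result with $P_{\ge1}$. We obtain a complex $T(V)$ of finite free $\Lambda$-modules which is contractible over $B$. Its dual $F(V)$ is also contractible over $B$, and it agrees with $L(V)$ in upper degrees $\ge1$. A morphism $V\to V'$ induces a map $L(V)\to L(V')$. Its part in degrees $\ge1$ extends to a chain map $F(V)\to F(V')$, since the source is degreewise free and the target is exact.

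Now let $I_n\subseteq\Z[s]$ be the group of polynomials of degree less than $10^n$. Define representations $V(n)=(V_1,V_2)$ by
$$V(2n)=(I_{n+1},I_n),\qquad V(2n+1)=(I_{n+1},I_{n+1}),$$
where $q$ is the inclusion and $p_a(\sum_lc_ls^l)=\sum_lc_{10l+a}s^l$. They form a chain $V(0)\subseteq V(1)\subseteq\cdots$ of $\Z$-split inclusions. We have $k\otimes V(n)\in\class V_j(k)$ when $n\equiv j\pmod 2$. Put $T(n)=T(V(n))$, and take the transition maps induced by the inclusions. Then (1) holds.

In degrees $\ge2$, the cohomology of $k\otimes_\Lambda F(n)$ is $\Phi(k\otimes V(n))$, and the connecting maps for the $k[\epsilon]_i$ are its operators $\xi_i$. The transition maps are injective in these degrees, which gives (3). It also follows that $\coker d_1$ in $k\otimes_\Z T(n)$ lies in $\class S_j(k)$ when $n\equiv j\pmod2$. The two-out-of-three property and Lemma~\ref{lemma-N} now give (2).
\end{proof}

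\subsection{Trivial extensions}
Adjoining an infinite-dimensional square-zero ideal to a local ring is a known way to force modules of type $FP_2$ to be free; see~\cite{KM} and~\cite[Section~2]{BGH}. We use the same device, with $N_j(k)$ in place of the residue field.

\begin{setup}\label{setup-ring}
Let $D$ be a ring and $J\subseteq\{0,1\}$. Let $\mm_j$, for $j\in J$, be distinct maximal ideals with residue fields $k_j$. Put $N_j=N_j(k_j)$ and
$$R=\Lambda_D\ltimes N^{(\N)},\qquad N=\bigoplus_{j\in J}N_j.$$
\end{setup}

The map $R\to D$ has nilpotent kernel, so $\Spec R$ and $\Spec D$ have the same open affines. The ring of an open affine $U\subseteq\Spec R$ is again of this form, with $J$ replaced by $\{j\in J:\mm_j\in U\}$.

\begin{lemma}\label{lemma-ring}
In Setup~\ref{setup-ring} the following hold.
\begin{enumerate}
\item An exact sequence $P_2\to P_1\to P_0$ of finite free $R$-modules remains exact after applying $N\otimes_R-$.
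\item If $J\ne\{0,1\}$, then $A\otimes_\Lambda F(\infty)$ is exact for every absolutely clean $R$-module $A$.
\item If $D$ is coherent, then $R$ is $2$-coherent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sequence is $R\otimes_{R'}P'$ for a complex $P'$ of finite free modules over some $R'=\Lambda_D\ltimes N^m$. The next copy of $N$ is a direct summand of the $R'$-module $R$. So $N\otimes_{R'}P'=N\otimes_RP$ is exact.

(2) Choose $j$ with $J\subseteq\{j\}$, and let $n\equiv j\pmod2$. By Proposition~\ref{prop-system}, both $\Lambda_D\otimes_\Lambda T(n)=D\otimes_\Z T(n)$ and $N\otimes_\Lambda T(n)$ are exact. Hence so is $R\otimes_\Lambda T(n)$. Therefore
$$A\otimes_\Lambda F(n)\cong\Hom_R(R\otimes_\Lambda T(n),A)$$
is exact. These $n$ are cofinal, so we may pass to the direct limit.

(3) It suffices to extend each exact sequence as in (1) by one step to the left. Write $\overline P=\Lambda_D\otimes_RP$, and consider the exact sequence of complexes
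$$0\to N^{(\N)}\otimes_RP\to P\to\overline P\to0.$$
By (1), the map $\ker d_2\to\ker\overline d_2$ is onto. Its target is finitely generated, because $\Lambda_D$ is coherent. So we can choose a finite free $P_3$ and a map $P_3\to\ker d_2$ that makes $\overline P$ exact in degree $2$.

Let $j\in J$. By (1), the complex $k_j\otimes_D\overline P$ is exact in degree $1$. Hence $\coker\overline d_2$ becomes free over $D_{\mm_j}$ after localization, and so $k_j\otimes_D\overline P$ is exact in degree $2$ as well. It is therefore the beginning of a free resolution of a module $M$, and $\Tor_1(M,N_j)=0$ by (1). Lemma~\ref{lemma-N} gives $H_2(N_j\otimes_RP)=\Tor_2(M,N_j)=0$. It follows that $H_2(P)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{them-counter}]
Take $R$ as in Setup~\ref{setup-ring} with $J=\{0,1\}$. Then (1) is clear, and (4) follows from Lemma~\ref{lemma-ring}(3). Choose $f\in(\mm_0\cap\mm_1)\setminus\pp$. Let $F$ be the mapping telescope of the complexes $R\otimes_\Lambda F(n)$, with every transition map multiplied by $f$. It consists of countably generated free modules, and for every $R$-module $A$ we have
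\begin{equation}\label{eq-telescope}
H^*(A\otimes_RF)\cong H^*(A\otimes_\Lambda F(\infty))[1/f].
\end{equation}
Since $R[1/f]=\Lambda_{D[1/f]}$, Proposition~\ref{prop-system}(1) shows that $F$ is exact. Statement (2) follows from \eqref{eq-telescope} and Lemma~\ref{lemma-ring}(2).

Let $K$ be the fraction field of $D/\pp$. We claim that $K$ is an absolutely clean $R$-module. Let $P$ be a resolution of an $R$-module $M$ by finite free modules. By Lemma~\ref{lemma-ring}(1), Theorem~\ref{them-betti} applies to $\Lambda_{D/\pp}\otimes_RP$ at $\mm_0$ with $j=0$, and at $\mm_1$ with $j=1$. In both cases $\beta_n=\dim_K\Ext^n_R(M,K)$. The two inequalities are incompatible, so $\beta_1=0$, as claimed. But $K\otimes_RF$ is not exact, by \eqref{eq-telescope} and Proposition~\ref{prop-system}(3). This proves (3).
\end{proof}

\begin{remark}
The \emph{Gorenstein AC-projective} modules of~\cite{BGH} are the cycles of the exact AC-acyclic complexes of projectives, by~\cite[Theorem~6.6]{BGH}. Some cycle module $G$ of $F$ has $\Tor_1^R(K,G)\ne0$. So $G$ is Gorenstein AC-projective on each member of an affine cover, but not over $R$.
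\end{remark}

\subsection{An integral domain}
To remove the nilpotent elements we lift $\Lambda_\C$ along a regular sequence, and we replace the trivial extension by a subring of a symmetric algebra.

\begin{lemma}\label{lemma-lift}
There is a noetherian local $\C$-algebra $\Gamma$ which is a domain and has $\Lambda_\C$ as a quotient. Over $\Gamma$ there are exact complexes $T'(n)$ of finite free modules whose duals $F'(n)$ are exact and form a direct system, such that:
\begin{enumerate}
\item $N_j(\C)\otimes_\Gamma T'(n)$ is exact when $n\equiv j\pmod2$.
\item $\varinjlim\C\otimes_\Gamma F'(n)$ is not exact.
\end{enumerate}
\end{lemma}

\begin{proof}
The homogeneous coordinate ring of the Segre variety $\mathbb P^1\times\mathbb P^1\times\mathbb P^1$ is a Gorenstein domain with Hilbert series $(1+4s+s^2)/(1-s)^4$. Its reduction by four general linear forms is determined by a nondegenerate symmetric bilinear form on $\C^4$, and so it is isomorphic to $\C\otimes C$. The coordinate ring of the rational normal curve of degree $18$ is a Cohen--Macaulay domain whose reduction by two general linear forms is $\C\otimes B$. Let $\Gamma$ be the tensor product of these two domains over $\C$, localized at the homogeneous maximal ideal. It is a domain. The ring $\Lambda_\C$ is its quotient by a regular sequence of length $6$ that is part of a minimal generating set of the maximal ideal.

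Let $M(n)=\coker d_1$ in $\C\otimes_\Z T(n)$, and let $Q(n)$ be a resolution of $M(n)$ by finite free $\Gamma$-modules. The module $M(n)$ has G-dimension $0$ over $\Lambda_\C$. Restricting scalars along the quotient by a regular sequence adds its length to the G-dimension~\cite[Theorem~2.2.8]{Ch}. So $Q(n)_{\ge6}$ extends to an exact complex $T'(n)$ of finite free modules with exact dual. The maps $M(n+1)\to M(n)$ lift to the resolutions. As in Proposition~\ref{prop-system}, their duals extend to maps $F'(n)\to F'(n+1)$.

(1) The homology modules of $\Lambda_\C\otimes_\Gamma Q(n)$ are finite sums of copies of $M(n)$, as one sees from the Koszul resolution of $\Lambda_\C$. So they lie in $\class S_j(\C)$. By induction and the two-out-of-three property, so do the cokernels of all its differentials. The complex $\Lambda_\C\otimes_\Gamma T'(n)$ agrees with this one in large degrees. It is exact, because $\Lambda_\C$ has finite projective dimension over $\Gamma$. Thus all its cokernels lie in $\class S_j(\C)$, and Lemma~\ref{lemma-N} applies.

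(2) By Levin~\cite[Theorems~1.1 and~2.2]{Le}, factoring out a regular element that is not in the square of the maximal ideal induces a surjection on $\Tor(M,\C)$, for every finitely generated module $M$ over the quotient. Applying this six times and dualizing, we get natural injections
$$\Ext^i_{\Lambda_\C}(M(n),\C)\to\Ext^i_\Gamma(M(n),\C).$$
For $i>6$ the two sides are $H^i(\C\otimes_\Lambda F(n))$ and $H^i(\C\otimes_\Gamma F'(n))$. Now use Proposition~\ref{prop-system}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{them-domain}]
Put $S=\Gamma[t]$ and $N=N_0(\C)\oplus N_1(\C)$, where $t$ acts on $N_j(\C)$ as the scalar $j$. Choose an exact sequence $0\to N'\to G\to N\to0$ with $G$ free over $S$. Define
$$R=S\oplus N'^{(\N)}\oplus\Sym_S^{\ge2}(G^{(\N)})\ \subseteq\ \Sigma=\Sym_S(G^{(\N)}).$$
The ring $\Sigma$ is a polynomial ring over a noetherian domain, so it is a coherent domain. The $R$-module $\Sigma/R\cong N^{(\N)}$ is killed by the kernel of the surjection $R\to\Lambda_\C\times\Lambda_\C$ given by $t=0$ and $t=1$. Inverting any element of this kernel makes $R$ equal to $\Sigma$. So $R$ is a domain which is locally coherent away from two closed points.

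Let $f=t(t-1)$, and let $F$ be the telescope of the $R\otimes_\Gamma F'(n)$, with transition maps multiplied by $f$. It is exact because $R[1/f]=\Sigma[1/f]$ is flat over $\Gamma$. As a $\Gamma$-module, $R[1/t]$ is the sum of a flat module and copies of the kernel of $G[1/t]\to N_1(\C)$. So $R[1/t]\otimes_\Gamma T'(n)$ is exact for odd $n$. As in Lemma~\ref{lemma-ring}(2), it follows that $F$ is AC-acyclic over $R[1/t]$. The even $n$ give the same conclusion over $R[1/(t-1)]$.

Let $P$ be a resolution of an $R$-module $M$ by finite free modules, and let $i\ge2$. We claim that $H_i(N\otimes_RP)=0$. Put $\Sigma_m=\Sym_S(G^m)$ and $R_m=R\cap\Sigma_m$. For large $m$, the maps $d_{i+1},d_i,d_{i-1}$ come from a complex $P'$ over $R_m$. Grade $R$ by the degrees in the remaining copies of $G$. The components of degree two and of degree one in a single such copy are
$$\Sigma_m\otimes_S\Sym^2_SG\qquad\text{and}\qquad\ker(\Sigma_m\otimes_SG\to N).$$
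Both are direct summands of $R$ over $R_m$. So their tensor products with $P'$ are exact in degrees $i$ and $i-1$. The first is a nonzero free $\Sigma_m$-module, and hence the same exactness holds for $\Sigma_m\otimes_SG$. The long exact homology sequence proves the claim.

We may therefore apply Theorem~\ref{them-betti} to the shifted complex $\Lambda_{\C[t]}\otimes_RP_{\ge1}$, at both $t=0$ and $t=1$. This gives $\Ext_R^n(M,\C(t))=0$ for all $n\ge2$. If $F$ were AC-acyclic over $R$, then $\C(t)\otimes_RF$ would be exact by Lemma~\ref{lemma-bounded}. This contradicts Lemma~\ref{lemma-lift}(2).
\end{proof}

\section{Acyclicity for complexes of sheaves}\label{sec-sheaves}

Unless we say otherwise, $X$ is now a quasi-compact semi-separated scheme with structure sheaf $\OO$.

\subsection{Absolutely clean sheaves}

\begin{definition}\label{def-clean}
A \textbf{test complex} is a pseudo-coherent complex $\mathscr T$ on $X$ with $H_n(\mathscr T)=0$ for $n>0$. A sheaf $\mathscr A$ is \textbf{absolutely clean} if
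$$\Ext^1_{\OO(U)}(\mathscr T(U),\mathscr A(U))=0$$
for all test complexes $\mathscr T$ on $X$ and all open affines $U$.
\end{definition}

Represent $\mathscr T(U)$ by a complex $P$ as in Section~\ref{subsec-perfect}. Then $M=\coker(P_1\to P_0)$ is of type $FP_\infty$, and the group above is $\Ext^1_{\OO(U)}(M,\mathscr A(U))$. Its formation commutes with restriction to smaller open affines. So on an affine scheme we recover the absolutely clean modules. If $X$ is coherent, every finitely presented $\OO(U)$-module extends to a finitely presented sheaf, and this is a test complex. In that case $\mathscr A$ is absolutely clean exactly when every $\mathscr A(U)$ is absolutely pure.

Write $K(\mathbf a)$ for the Koszul complex on a finite sequence $\mathbf a$. The next lemma provides a point at which an unbounded complex can be detected.

\begin{lemma}\label{lemma-koszul}
Let $G$ be a complex of $R$-modules that is not exact. There is a prime $\pp$ such that $(K(\mathbf a)\otimes_RG)[1/s]$ is not exact for any finite sequence $\mathbf a$ in $\pp$ and any $s\notin\pp$.
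\end{lemma}

\begin{proof}
Consider the ideals $I$ such that $K(\mathbf a)\otimes G$ is not exact for any finite sequence $\mathbf a$ in $I$. The zero ideal is one, and the unit ideal is not. Zorn's lemma gives a maximal such ideal $\pp$.

Let $s\notin\pp$. Then $K(\mathbf b)\otimes G$ is exact for some sequence $\mathbf b$ in $\pp+(s)$. Choose a finite sequence $\mathbf a_s$ in $\pp$ with $\mathbf b$ contained in the ideal $(\mathbf a_s,s)$. The complex $K(\mathbf a_s,s,\mathbf b)\cong K(\mathbf a_s,s,0,\dots,0)$ has $K(\mathbf a_s,s)$ as a summand. So $K(\mathbf a_s,s)\otimes G$ is exact. It follows that $s$ acts bijectively on the nonzero homology of $K(\mathbf a,\mathbf a_s)\otimes G$, for every $\mathbf a$ in $\pp$. In particular, $(K(\mathbf a)\otimes G)[1/s]$ is not exact.

Finally, suppose $s,s'\notin\pp$ and $ss'\in\pp$. Then $ss'$ acts both bijectively and as zero on the nonzero homology of $K(ss',\mathbf a_s,\mathbf a_{s'})\otimes G$. This is impossible, so $\pp$ is prime.
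\end{proof}

\begin{proof}[Proof of Theorem~\ref{them-local}]
For (1)$\Rightarrow$(2) we adapt the direct image argument of~\cite[Section~6]{EG}. Let $\iota\colon U\to X$ be an open affine and $A$ an absolutely clean $\OO(U)$-module. If $U'$ is another open affine, then $U''=U\cap U'$ is affine. For a test complex $\mathscr T$ we have
\begin{align*}
\Ext^1_{\OO(U')}(\mathscr T(U'),\widetilde A(U''))&\cong\Ext^1_{\OO(U'')}(\mathscr T(U''),\widetilde A(U''))\\
&\cong\OO(U'')\otimes_{\OO(U)}\Ext^1_{\OO(U)}(\mathscr T(U),A)=0.
\end{align*}
So $\iota_*\widetilde A$ is absolutely clean, and $A\otimes\FF(U)=(\iota_*\widetilde A\otimes\FF)(U)$ is exact. The implication (2)$\Rightarrow$(3) is trivial. Neither implication uses the hypothesis on $Z=\Inc(X)$.

Now assume (3). Suppose that $\mathscr G=\mathscr A\otimes\FF$ is not exact for some absolutely clean $\mathscr A$. Choose an open affine $U'$ on which it is not exact. Let $\eta\in U'$ correspond to the prime $\pp$ that Lemma~\ref{lemma-koszul} provides for $\mathscr G(U')$.

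Every point of $\overline{\{\eta\}}\cap Z$ specializes to a closed point of this set, and by hypothesis there is at most one such point. Choose a member $U$ of the cover in (3) containing it, or containing $\eta$ if the set is empty. Open sets are stable under generization, so $U$ contains both $\eta$ and $\overline{\{\eta\}}\cap Z$. The closed set $Z\setminus U$ is thus disjoint from $\overline{\{\eta\}}$. It is quasi-compact, so it lies in a quasi-compact open set $\Omega$ with $\eta\notin\Omega$. Let $\mathscr K$ be a perfect complex with support $X\setminus\Omega$, and let $\mathscr K^\vee$ be its dual.

Let $M$ be an $\OO(U)$-module of type $FP_\infty$, and extend it to a finitely presented sheaf $\mathscr M$ on $X$. The complex $\mathscr K^\vee\otimes^{L}\mathscr M$ is pseudo-coherent on $U$ and on $X\setminus Z$, and it is exact on $\Omega$. These three sets cover $X$, so it is pseudo-coherent on $X$. Its homology vanishes above some degree $c$ that depends only on $\mathscr K$. Applying Definition~\ref{def-clean} to its shifts gives
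$$\Ext^n_{\OO(U)}(M,\mathscr K(U)\otimes\mathscr A(U))\cong\Ext^n_{\OO(U)}(\mathscr K^\vee(U)\otimes M,\mathscr A(U))=0$$
for all $n>c$. By Lemma~\ref{lemma-bounded}, the complex $\mathscr K\otimes^L\mathscr G$ is exact on $U$.

Choose $s\in\OO(U')\setminus\pp$ whose principal open set $U'_s$ lies in $U$. Since $U'\cap\Omega$ is quasi-compact, $U'\setminus\Omega$ is the zero set of a finite sequence $\mathbf a$, which lies in $\pp$. On $U'_s$ the complexes $\mathscr K$ and $K(\mathbf a)$ have the same support. The perfect complexes on $U'_s$ whose tensor product with $\mathscr G$ is exact form a thick tensor ideal. So Thomason's theorem shows that $(K(\mathbf a)\otimes\mathscr G(U'))[1/s]$ is exact. This contradicts the choice of $\pp$, and (1) follows.

The last assertion holds because the cofibrant objects are the exact complexes of flat sheaves that satisfy (2), by~\cite[Corollary~7.2]{EG}.
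\end{proof}

\begin{corollary}\label{cor-any-scheme}
Let $X$ be any scheme such that $\Inc(U)$ is fork-free in $U$ for every open affine $U$. Then AC-acyclicity and exact AC-acyclicity are Zariski-local on $X$.
\end{corollary}

\begin{proof}
The implication (1)$\Rightarrow$(2), applied to an affine scheme, shows that AC-acyclicity always passes to smaller open affines. So a complex that satisfies (3) on $X$ satisfies (3) on each open affine $U$. Apply Theorem~\ref{them-local} to $U$.
\end{proof}

\subsection{Optimality of the hypothesis}

\begin{proof}[Proof of Corollary~\ref{cor-optimal}]
A nilpotent thickening of $X$ has the same open affines as $X$, and closed subsets of fork-free sets are fork-free. So one direction is Theorem~\ref{them-local}.

Conversely, let $\eta\in X$ specialize to distinct closed points $z_0,z_1\in Z$, with residue fields $k_0,k_1$. Let $\mathscr N_j$ be the skyscraper sheaf at $z_j$ with value $N_j(k_j)$. Define $X'$ to be the space $X$ with structure sheaf
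$$\OO'=(\OO\otimes_\Z\Lambda)\ltimes(\mathscr N_0\oplus\mathscr N_1)^{(\N)}.$$
Its affine rings are as in Setup~\ref{setup-ring}. A finite free algebra over a coherent ring is coherent, so $\Inc(X')\subseteq Z$.

Let $\iota\colon U'\to X'$ be an open affine containing $\eta$ but neither $z_0$ nor $z_1$. Put $\FF=\iota_*(\OO'|_{U'})\otimes_\Lambda F(\infty)$. This is a complex of flat sheaves, since $\iota$ is affine and flat. It is exact by Proposition~\ref{prop-system}(1). By Lemma~\ref{lemma-ring}(2), it is AC-acyclic on each open affine that omits $z_0$ or $z_1$. So it satisfies (3).

Let $K$ be the residue field of $\eta$, and let $\mathscr A$ be the direct image of $K$ on $X'$. For a test complex $\mathscr T$ on $X'$ and an open affine $U\ni\eta$, the numbers
$$\beta_n=\dim_K\Ext^n_{\OO'(U)}(\mathscr T(U),K),\qquad n\ge1,$$
depend only on the stalk of $\mathscr T$ at $\eta$. Compute them on an affine neighborhood of $z_j$, using the part in degrees $\geq0$ of a finite free representative of $\mathscr T$. By Lemma~\ref{lemma-ring}(1), the conclusion of Theorem~\ref{them-betti} holds for both $j=0$ and $j=1$. So $\beta_1=0$. On open affines not containing $\eta$ the sheaf $\mathscr A$ is zero, and hence $\mathscr A$ is absolutely clean. The stalk of $\mathscr A\otimes\FF$ at $\eta$ is $K\otimes_\Lambda F(\infty)$, which is not exact. So (1) fails.
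\end{proof}

\subsection{Flat model structures}
Let $\class U$ be an open affine cover of $X$. Apply~\cite[Theorem~7.1]{EG}, using the test module of~\cite[Setup~3.10]{EG} for exact AC-acyclicity on each $U\in\class U$, and the zero module on all other open affines. This gives a cofibrantly generated abelian model structure $\class M_{\class U}$ on complexes of sheaves. Its cofibrant objects are the exact complexes of flat sheaves that are AC-acyclic on each $U\in\class U$. Its trivially cofibrant objects are the exact complexes with flat cycles.

\begin{corollary}
If $\Inc(X)$ is fork-free, then every $\class M_{\class U}$ is the exact AC-acyclic flat model structure. On the other hand, let $X=\Spec R$ be as in Theorem~\ref{them-counter}, and suppose no member of $\class U$ contains both $\mm_0$ and $\mm_1$. Then the functor $\mathrm{Ho}(\class M_{\{X\}})\to\mathrm{Ho}(\class M_{\class U})$ induced by the inclusion of cofibrant objects is not essentially surjective.
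\end{corollary}

\begin{proof}
An abelian model structure is determined by its cofibrant and trivially cofibrant objects, so the first claim follows from Theorem~\ref{them-local}. For the second, let $F$ and $K$ be as in the proof of Theorem~\ref{them-counter}. A trivial cofibration is a monomorphism whose cokernel is exact with flat cycles, so $K\otimes_R-$ takes it to a quasi-isomorphism. By Ken Brown's lemma~\cite[Lemma~1.1.12]{Ho}, the same is true of every weak equivalence between cofibrant objects of $\class M_{\class U}$. Now $F$ is cofibrant in $\class M_{\class U}$, and $K\otimes_RF$ is not exact. But $K\otimes_RF'$ is exact for every $F'$ that is cofibrant in $\class M_{\{X\}}$, because $K$ is absolutely clean.
\end{proof}

\end{document}
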